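\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Fano hypersurfaces of large degree]{Fano hypersurfaces of large degree\\
in weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A quasi smooth hypersurface $X_d\subset\p(a_0,\dots,a_n)$ is an
{\it anticanonically embedded Fano} hypersurface if $d=a_0+\cdots+a_n-1$.
For $n=4$, Johnson and Koll\'ar \cite[2.2]{jk} showed that these make up
48 infinite series and 4442 sporadic examples.

Their proof needs a computer for its structure as well as for the count.
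Three exponents in the equation of $X$ are bounded by case analysis and a
fourth by machine. Two degenerate cases are settled through patterns found
in the output. The series must then be extracted from 550122 parametric
solutions. Brown and Kasprzyk \cite{bk} recovered the list by an algorithm
that works for any $n$. It too returns infinite families of candidates,
which have to be analyzed afterwards.

This note replaces all of that analysis by one elementary statement
(\ref{main.prop}): either $X$ belongs to one of the known series, or each
exponent is bounded by an explicit function of the preceding ones. The series
are thus found by hand, and the sporadic examples are exactly the output of one
finite recursion in which no parametric solution occurs (\ref{list.thm}).

The proof is the same for all $n\geq4$. It therefore also establishes the
conjecture of \cite{jk} on the shape of the infinite series, which was checked
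by computer for $n=5$ in \cite{bk}. The finiteness theorems for Calabi--Yau
and general type hypersurfaces follow in a few more lines (\ref{CY.thm}).

One part of \cite[2.2]{jk} is not reproved here: the numerical value 4442.
We prove that the recursion produces precisely the sporadic examples, but we
have not run it, and we quote their number from \cite{jk,bk};
see (\ref{count.say}).

Running through the monomials at the vertices is Reid's method \cite{reid},
used in both \cite{jk} and \cite{bk}. The easy case $\eps_r\neq0$ of
(\ref{main.prop}) is a variant of the bounds in \cite[\S2]{bk}. The idea
behind the first inequality of (\ref{double.lem}) is due to Kreuzer and Skarke
\cite[proof of Theorem 2]{ks}, who apply it to a convergent sequence of weight
systems. What is added here is to use it with both signs, which leaves room
only for the series, and to replace the limit by an explicit truncation.

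\begin{defn}\label{qs.defn}
We work over $\mathbb C$. Give the variables $x_0,\dots,x_n$ positive integer
weights $a_0,\dots,a_n$, and let $d>\max a_i$. A polynomial $F$ of weighted
degree $d$, or the hypersurface $X_d=(F=0)$, is {\it quasi smooth} if the
partial derivatives of $F$ have no common zero except the origin.
Such an $F$ exists iff the following holds.
$$
\begin{array}{l}
\mbox{For each nonempty $I\subset\{0,\dots,n\}$ there are at least $|I|$}\\
\mbox{indices $j$ such that $x_jM$ has degree $d$ for some}\\
\mbox{monomial $M$ in the variables $x_i$, $i\in I$.}
\end{array}
\eqno{(\ref{qs.defn}.1)}
$$
This is necessary since fewer than $|I|$ nonzero partials cannot cut out the
origin in the coordinate subspace $\mathbb C^I$. Sufficiency is the standard
criterion \cite[8.1]{fletch}, \cite[2.2]{hk}. We use it only to test a given
set of weights.

By a {\it Fano system} we mean weights $a_0\leq\cdots\leq a_n$, with $n\geq4$
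and any $n$ of them relatively prime, which admit a quasi smooth $F$ of degree
$d=\sum a_i-1$. The further condition of \cite{jk}, that $X$ contain no
singular codimension 2 stratum, is then automatic. Indeed, if $F$ vanished on
a coordinate subspace of dimension $n-1\geq3$, at most two partials would be
nonzero there.
\end{defn}

\begin{say}[The series]\label{series.say}
Let $b_1,\dots,b_{n-1}$ be positive integers with greatest common divisor 1
and sum $B$. Call them {\it admissible} if they are the weights of a quasi
smooth $f(y_1,\dots,y_{n-1})$ of degree $2B$. The corresponding {\it series}
is
$$
X_{2kB}\subset\p(2,kb_1,\dots,kb_{n-1},kB-1),\qquad k=1,3,5,\dots,
\eqno{(\ref{series.say}.1)}
$$
with the weights taken in any order. These are quasi smooth, as the equation
$x^{kB}+f(y)+xz^2$ shows (cf.\ \cite[2.4]{jk}), and the weights add up to
$2kB+1$.
\end{say}

\begin{say}[Truncated weights]\label{trunc.say}
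Fix a Fano system. Since $a_i+a_j<d$ for $i\neq j$, a monomial of degree $d$
is either the square of a variable or has at least 3 factors. Using
(\ref{qs.defn}.1) for $I=\{i\}$, choose $m_i$ and $e(i)$ with
$m_ia_i+a_{e(i)}=d$. Then
$$
m_i\geq2\qtq{or}(m_i,e(i))=(1,i).
\eqno{(\ref{trunc.say}.1)}
$$
In the first case $a_i<d/2$ and in the second $a_i=d/2$.

For $-1\leq r\leq n$ we solve the same equations in degree 1, treating the
weights $a_0,\dots,a_r$ as if they were zero:
$$
q_i=0\quad(i\leq r),\qquad m_iq_i+q_{e(i)}=1\quad(i>r).
\eqno{(\ref{trunc.say}.2)}
$$
By (\ref{trunc.say}.1) this system is strictly diagonally dominant, so it has
a unique solution. Let $N_r$ be the least common denominator of the $q_i$ and
set $\eps_r=1-\sum q_i$. For $r=-1$ the solution is $q_i=a_i/d$, so
$N_{-1}=d$ and $\eps_{-1}=-1/d$. For $r\geq0$ put
$$
\beta_r=\begin{cases}(r+2)/|\eps_r|&\mbox{if }\eps_r\neq0,\\
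2N_r&\mbox{if }\eps_r=0.\end{cases}
$$
The point is that $\beta_r$ depends only on the pairs $(m_i,e(i))$ with $i>r$.

Now fix $r\geq0$ and consider the errors $c_i=a_i-dq_i$. They satisfy
$$
c_i=a_i\quad(i\leq r),\qquad m_ic_i+c_{e(i)}=0\quad(i>r).
\eqno{(\ref{trunc.say}.3)}
$$
We split their sum as $\sum c_i=s+p-u$, where
$$
s=\sum_{i\leq r}a_i,\qquad p=\sum_{i>r,\ c_i>0}c_i,\qquad
u=\sum_{i>r,\ c_i<0}|c_i|.
$$
Finally let $t=a_r/(d-a_r)$, and note that $t\leq1$.
\end{say}

\begin{lem}\label{small.lem}
$|c_i|\leq ta_i$ for every $i>r$.
\end{lem}

Proof. Choose $i>r$ for which $\tau=|c_i|/a_i$ is largest, and let $j=e(i)$.
Multiplying numerator and denominator by $m_i$ gives $\tau=|c_j|/(d-a_j)$.
If $j\leq r$ this is at most $t$. If $c_j=0$ it is zero. Otherwise $j>r$ and
$c_j\neq0$, so $e(j)\neq j$ by (\ref{trunc.say}.3). Then $a_j<d/2$ and
$\tau<|c_j|/a_j$, against the choice of $i$.\qed

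\begin{lem}\label{double.lem}
If $d>2N_ra_r$, then
$$
s+p\geq2u\qtq{and}u\geq2p.
$$
If moreover $s+p=2u$, then the negative $c_i$ can be matched bijectively with
the positive $c_j$ so that $c_j=-2c_i$.
\end{lem}

Proof. View $c$ and $q$ as two further gradings of the polynomial ring. Let
$x_jM$ have degree $d$, where $M$ is a monomial in $x_{r+1},\dots,x_n$.
We claim that
$$
c(x_jM)=0.\eqno{(\ref{double.lem}.1)}
$$
By (\ref{small.lem}), $|c(M)|\leq t(d-a_j)$. Also $|c_j|\leq ta_j+(1-t)a_r$,
whether $j\leq r$ or $j>r$. Adding these,
$$
|c(x_jM)|\leq td+(1-t)a_r=2a_r<d/N_r.
$$
But $c(x_jM)=d-d\,q(x_jM)$ is an integer multiple of $d/N_r$. This proves
the claim.

Fix a sign, and list the indices $i>r$ for which $c_i$ has that sign as
$i_1,i_2,\dots$, with $|c_{i_1}|\geq|c_{i_2}|\geq\cdots>0$. Applied to
$I=\{i_1,\dots,i_l\}$, condition (\ref{qs.defn}.1) gives monomials $x_jM$ of
degree $d$ for $l$ different values of $j$. None of them is the square of a
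variable, since $c(x_i^2)\neq0$ for $i\in I$. Hence each $M$ has at least two
factors. By (\ref{double.lem}.1), each of these $c_j$ has the opposite sign
and $|c_j|\geq2|c_{i_l}|$.

Having $l$ choices at step $l$, we can pick distinct indices $j_1,j_2,\dots$
such that $c_{j_l}$ has the opposite sign and $|c_{j_l}|\geq2|c_{i_l}|$.
Summing over $l$ gives $s+p\geq2u$ for the negative sign and $u\geq2p$ for the
positive sign. If $s+p=2u$, then every positive $c_j$ was picked and every one
of the summed inequalities is an equality.\qed

\begin{prop}\label{main.prop}
If $d>\beta_ra_r$ for some $r\geq0$, then the Fano system belongs to a series
(\ref{series.say}.1), with $k>4$.
\end{prop}

Proof. Summing $c_i=a_i-dq_i$ gives $\sum c_i=1+d\eps_r$. By
(\ref{small.lem}) and $s\geq a_r$,
$$
d|\eps_r|\leq s-1+t(d+1-s)\leq s+t(d-a_r)=s+a_r\leq(r+2)a_r.
$$
So the hypothesis forces $\eps_r=0$ and $d>2N_ra_r$. Together with
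(\ref{double.lem}) we get
$$
s+p-u=1,\qquad s+p\geq2u,\qquad u\geq2p.
$$
The first two relations give $u\leq1$. The first and third give
$u/2\leq s-1\leq u$. Since $s$ is an integer,
$$
(s,p,u)=(1,0,0)\qtq{or}(s,p,u)=(2,0,1).
$$

Observe that $c_i=0$ implies $d\mid N_ra_i$. If $s=1$, then $r=0$ and this
applies to $a_1,\dots,a_n$. They are relatively prime, so $d\mid N_r$,
contradicting $d>2N_ra_r$.

Thus $s=2$, and the positive $c_j$ are $(a_0,\dots,a_r)=(2)$ or $(1,1)$.
By the equality case of (\ref{double.lem}), there are exactly $r+1$ negative
$c_i$, each equal to $-a_0/2$. For such an $i$, the number
$c_{e(i)}=m_ia_0/2$ is positive, so $e(i)\leq r$ and $m_i=2$. Hence
$a_i=(d-a_0)/2$. In the case $(1,1)$ we have found four weights with sum
$d+1$, which is impossible for $n\geq4$.

Therefore one variable $x$ has weight 2, another variable $z$ has weight
$d/2-1$, and the remaining $n-1$ variables have $c_i=0$. Write their weights as
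$kb_1,\dots,kb_{n-1}$, where $k$ is their greatest common divisor. Their sum
is $kB=d/2$. By the observation above $d\mid N_rk$, so $k\geq d/N_r>4$.
Also $k$ is odd, because $2,kb_1,\dots,kb_{n-1}$ are relatively prime.

The degrees of $\partial F/\partial x$ and $\partial F/\partial z$ are
$2kB-2$ and $kB+1$. Neither is divisible by $k$, so both partials vanish
identically on $(x=z=0)$. It follows that the restriction of $F$ to this
subspace is quasi smooth. Thus $b_1,\dots,b_{n-1}$ are admissible.\qed

\begin{say}[The search]\label{search.say}
For $r=n,n-1,\dots,0$ in turn, compute $\beta_r$ from the pairs already chosen,
and run through all pairs $(m_r,e(r))$ which satisfy (\ref{trunc.say}.1) and
$$
m_r\leq\beta_r.
$$
At the end solve (\ref{trunc.say}.2) for $r=-1$. If $\eps_{-1}<0$, set
$a_i=-q_i/\eps_{-1}$ and sort these numbers. Keep the result if it is a Fano
system and is not in a series. Both questions are decided by
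(\ref{qs.defn}.1).

Each step offers finitely many choices, so we obtain a finite set $S_n$.
\end{say}

The classification now follows.

\begin{thm}\label{list.thm}
For $n\geq4$, the weights of an anticanonically embedded quasi smooth Fano
hypersurface in a weighted projective $n$-space satisfy exactly one of the
following.
\begin{enumerate}
\item They belong to a series (\ref{series.say}.1). For $n=4$ these are the
48 series
$$
X_{2k(b_1+b_2+b_3)}\subset\p(2,kb_1,kb_2,kb_3,k(b_1+b_2+b_3)-1),
\quad k\mbox{ odd},
$$
given by the triples of (\ref{triple.rem}).
\item They belong to the finite set $S_n$ of (\ref{search.say}).
\end{enumerate}
Every element of $S_n$ occurs. Moreover $d<(n+2)^{2^{n+1}}$, except possibly
for members of a series with $k>4$.
\end{thm}

Proof. Suppose that the weights are not those of a series member with $k>4$.
By (\ref{main.prop}), $m_r<d/a_r\leq\beta_r$ for every $r\geq0$. So the search
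reaches the pairs $(m_i,e(i))$ and recovers the $a_i$ from them. It keeps them
unless they are in a series. Conversely, it keeps only Fano systems.
The number 48 is explained in (\ref{triple.rem}).

For the bound, set $P_r=\prod_{i>r}(m_i+1)$. The number $N_r$ divides the
determinant of (\ref{trunc.say}.2), whose absolute value is at most the product
$P_r$ of the row sums. Since $N_r\eps_r$ is an integer, we have
$m_r<\beta_r\leq(n+2)N_r\leq(n+2)P_r$. Hence
$$
(n+2)P_{r-1}\leq\bigl((n+2)P_r\bigr)^2.
$$
Starting from $P_n=1$ we get $d=N_{-1}\leq P_{-1}<(n+2)^{2^{n+1}}$.\qed

\begin{rem}\label{triple.rem}
A triple $b_1,b_2,b_3$ is admissible iff $\p(b_1,b_2,b_3,B)$ contains a well
formed quasi smooth K3 surface of degree $2B$. In one direction take
$w^2+f(y)$. Any three of the four weights are relatively prime, and the surface
contains no coordinate line because no $y_i$ divides $f$. In the other
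direction, quasi smoothness at the last vertex forces the term $w^2$, and we
complete the square. By Reid's classification \cite{reid},
\cite[13.3]{fletch}, there are 95 families of well formed quasi smooth K3
hypersurfaces, and 48 of them have a weight equal to half the degree.
This description of the triples is the one given in \cite{jk}.

As pointed out in \cite[\S1.4]{bk}, only the 25 pairwise coprime triples give
series in which any four weights are relatively prime. For the other 23, such
as $(1,2,2)$, four of the weights are even. We follow \cite{jk} in listing
all 48.
\end{rem}

\begin{say}[Counting the sporadic examples]\label{count.say}
By (\ref{list.thm}), $S_4$ is the set of sporadic examples. The computations
of \cite{jk} and \cite{bk} each found that there are 4442 of these. To obtain
the number independently of those papers, one has to carry out
(\ref{search.say}). A Python transcription is given below. It has not been
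executed, and none of the proofs in this note depends on it.

In the program, \verb|D| is the determinant of (\ref{trunc.say}.2) and
\verb|E| is $D\eps_r$. Row $i$ of \verb|A| expresses $Da_i$ in terms of
$a_0,\dots,a_r$ and $d$. The last loop is shortened as in \cite{jk}: by
Cramer's rule $a_0=g/(v-m_0E)$ with integers $g,v$ independent of $m_0$, so
only the divisors of $g$ need to be tried.

{\footnotesize
\begin{verbatim}
from functools import cache
from itertools import combinations as subsets
from math import gcd

def qs(a, d):                    # condition (1.1)
  for size in range(1, len(a)+1):
    for I in subsets(a, size):
      S = 1                      # bit set of degrees of monomials
      for w in I:
        while w <= d:
          S = (S | S << w) & ((2 << d) - 1); w *= 2
      if sum(S >> (d-w) & 1 for w in a) < size: return False
  return True

def sporadic(a):
  d = sum(a) - 1
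  return (all(gcd(*c) == 1 for c in subsets(a, 4)) and qs(a, d)
    and not any(sorted(b + (2, sum(b)-1)) == list(a) and qs(b, d)
                for b in subsets(a, 3)))

@cache
def divisors(g): return [y for y in range(1, g+1) if g % y == 0]

found = set()
def search(r, A, D):
  q = [row[5] for row in A]; E = D - sum(q)
  if r < 0:
    if E < 0 and all(x > 0 and x % E == 0 for x in q):
      found.add(tuple(sorted(-x // E for x in q)))
    return
  beta = (r+2)*D // abs(E) if E else 2*D // gcd(D, *q)
  for j in range(5):
    ms = range(1 if j == r else 2, beta+1)
    if r == 0 and E:
      g = D - q[j]
      v = (g*sum(row[0] for row in A) - E*A[j][0]) // D
      ms = [(v-y)//E for y in divisors(g)
            if (v-y) % E == 0 and (v-y)//E in ms]
    for m in ms:
      R = [m*x + y for x, y in zip(A[r], A[j])]; R[5] -= D
      search(r-1, [[(R[r]*x - row[r]*y) // D
                    for x, y in zip(row, R)] for row in A], R[r])

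search(4, [[int(i == j) for j in range(6)] for i in range(5)], 1)
print(sum(map(sporadic, found)))
\end{verbatim}
}
\end{say}

\begin{say}[A check by hand]
One of the two sporadic examples of \cite{jk} with the largest weight is
$(223,9101,46837,112320,168480)$. Its vertex monomials are $x_4^2$, $x_3^3$,
$x_2^7x_1$, $x_1^{37}x_0$ and $x_0^{1301}x_2$. The search reaches it as follows.
$$
\begin{array}{c|ccccc}
r&4&3&2&1&0\\ \hline
\eps_r&1&1/2&1/6&1/42&1/1554\\
\beta_r&6&10&24&126&3108\\
m_r&1&2&7&37&1301
\end{array}
$$
\end{say}

The next statement was anticipated in \cite{jk} as a consequence of the
conjecture on infinite series.

\begin{cor}
Fix $n\geq4$. Only finitely many Fano systems admit a quasi smooth $X_d$ whose
singularities are isolated.
\end{cor}

Proof. By (\ref{list.thm}) it is enough to exclude series members with $k>4$.
There every point of $X\cap(x=z=0)$ has a stabilizer containing $\z/k$.
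By the end of (\ref{qs.defn}), no divisor of $X$ has a nontrivial stabilizer,
so these points are singular. They form a set of dimension $n-3\geq1$.\qed

\medskip

We close with the finiteness results \cite[4.1, 4.3]{jk}, in effective form.
Finiteness for $h=0$ also follows from \cite[Theorem 2]{ks}.

\begin{thm}\label{CY.thm}
Let $n\geq2$, $h\geq0$ and $\gcd(a_0,\dots,a_n)=1$. If there is a quasi smooth
$X_d\subset\p(a_0,\dots,a_n)$ with $d=\sum a_i+h$, then
$d<(n+2+h)^{2^{n+1}}$.
\end{thm}

Proof. Order the weights as before. We still have $a_i+a_j<d$ for $i\neq j$.
Besides quasi smoothness, this is all that (\ref{trunc.say}.1--3),
(\ref{small.lem}) and (\ref{double.lem}) require. Now $\sum c_i=d\eps_r-h$, so
$$
d|\eps_r|\leq h+s+t(d-h-s)\leq(r+2+h)a_r.
$$
If $\eps_r=0$ and $d>2N_ra_r$, then (\ref{double.lem}) gives
$-h=s+p-u\geq(s+p)/2>0$, which is absurd. Hence $m_r<d/a_r\leq(n+2+h)N_r$ for
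all $r\geq0$, and we conclude as in (\ref{list.thm}).\qed

\medskip

Applied to $w^2+f(y)$, this also shows that for each $n$ the number of series
(\ref{series.say}.1) is finite.

\end{document}
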